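\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}

\begin{document}
\allowdisplaybreaks
\title{Exact Constants and Matching Bounds for Empirical Measures under Wasserstein Distance in Unbounded Functional Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case expected Wasserstein error of the empirical measure in a Banach space, under a bound on the $q$th moment of a gauge with unit ball $K$. For every compact convex $K$ of infinite dimension and all $1\le p<q\le\infty$, the error in $W_p$ is asymptotic, with constant one, to the $n$th packing radius of $K$. The minimax risk is asymptotic to the $n$th fractional covering radius, which we evaluate for every Hilbert ellipsoid. For exponentially decaying axes, the constant of the empirical measure is the exponent of the sphere packing density. We also give two-sided bounds at every sample size, with constants depending only on $(p,q)$. These hold for all gauges when $q<2p$ and for all convex gauges when $q\ge2p$, and they give the correct logarithm in every boundary case of the Euclidean problem. The main tool is a Markov kernel, obtained from the Motzkin--Straus theorem, which replaces the finest partition in the usual multiscale argument.
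\end{abstract}

\section{Introduction}
Let $\X$ be a separable Banach space and $p\in[1,\infty)$. The Wasserstein distance $W_p(\mu,\nu)$ is the least value of $(\E\|X-Y\|^p)^{1/p}$ over all couplings of $X\sim\mu$ and $Y\sim\nu$. We study $W_p(\hat\mu,\mu)$, where $\hat\mu$ is the empirical measure of $n$ independent samples from $\mu$.

Bounds obtained by transporting mass through nested partitions go back to Dudley \cite{Dudley} and were developed in \cite{BLG,DSS,FG,WB}. Lei \cite{Lei} extended them to unbounded functional spaces in the following setting, which we adopt. Let $\rho:\X\to[0,\infty]$ be a Borel function with $\rho(ax)=|a|\rho(x)$, and suppose that $K=\{\rho\le1\}$ is totally bounded and is not $\{0\}$. For $p<q\le\infty$, let $\mathcal P_q$ be the class of laws with $\|\rho(X)\|_q\le1$. Put
\[
R_n=\sup_{\mu\in\mathcal P_q}\E W_p(\hat\mu,\mu),\qquad
R_n^*=\inf_{\tilde\mu}\sup_{\mu\in\mathcal P_q}\E W_p(\tilde\mu,\mu),
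\]
where the infimum is over all estimators based on the $n$ samples. Replacing the moment bound $1$ by $M_q$ multiplies both risks by $M_q$.

The general theorem of \cite[Theorem 2.3]{Lei} bounds $R_n$ from above by a double series of covering numbers of $K$. It gives the order of $R_n$ for two families of ellipsoids, and Euclidean bounds with constants free of the dimension. Singh and P\'oczos \cite{SP} prove related upper bounds in metric spaces, together with minimax lower bounds in terms of packing radii. Their bounds match up to constants in many examples and leave logarithmic gaps in the boundary cases. Fournier \cite{Fournier} gives explicit Euclidean constants, and \cite{DM,DFM} give moment and deviation inequalities. These results do not identify the leading constant of $R_n$ in infinite dimension, or its order for a general $K$. We address both questions.

\subsection{Motivating examples.}
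\textit{Example 1. Functional data.} For the ellipsoid with axes $i^{-b}$, the order of $R_n$ is $(\log n)^{-b}$ \cite[Theorem 4.1]{Lei}. An unknown factor $C$ in this rate has the same effect as raising $n$ to the power $C^{1/b}$. The order of the risk therefore does not determine the required sample size even up to a polynomial factor. The constant is also needed to decide whether another estimator improves on $\hat\mu$.

\textit{Example 2. Heavy tails.} When few moments are finite, a distribution may place a few points very far from the origin, many points moderately far, and so on. These groups compete for the same moment budget. How their costs add up determines the logarithms in the boundary cases.

\subsection{Overview of results.}
Let $\delta_k$ be the supremum of the minimal distance among $k+1$ points of $K$, and let $1/s=1/p-1/q$.

In Section \ref{sec:general} we prove a general upper bound whose leading term is $\delta_k$, with a constant arbitrarily close to one (Theorem \ref{thm:general}). We then find the order of $R_n$ for every $n$ (Theorem \ref{thm:order}). For instance,
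\[
R_n\asymp\Big(\frac1n\sum_{k\le n}\delta_k^s\Big)^{1/s}\quad\text{for every $K$, if $q<2p$.}
\]
For $q\ge2p$ we give a formula for all convex $K$, and an example showing that convexity cannot simply be dropped.

Section \ref{sec:euclid} treats $\R^d$. Every logarithmic factor in \cite[Theorem 3.1]{Lei} is replaced by the optimal one, and the best asymptotic constant in high dimension is identified.

Section \ref{sec:function} contains the main result (Theorem \ref{thm:exact}). If $K$ is convex and infinite dimensional, then
\[
R_n\sim\delta_n\qquad\text{and}\qquad R_n^*\sim r_n,
\]
where $r_n$ is the fractional covering radius of $K$. Neither limit depends on $p$ or $q$. For an arbitrary compact ellipsoid with axes $\tau_1\ge\tau_2\ge\dots>0$ we obtain
\[
R_n^*\sim\sup_{D\ge1}\Big(\frac{\tau_1\cdots\tau_D}{n}\Big)^{1/D}.
\]
In Example 1 this is $(b/\log n)^b$ to first order. The ratio $R_n/R_n^*$ is asymptotically at most $\sqrt2$ in Hilbert space. It is asymptotically at most $2$ in general, and $2$ is attained.

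\paragraph{Notation.}
$\mathbb B_x^t$ is the closed ball with center $x$ and radius $t$, and $L_n=\log(en)$. The constants $c,C$ and those implied by $\lesssim$ and $\asymp$ depend only on $(p,q)$, unless stated otherwise. We write $a_n\sim b_n$ if $a_n/b_n\to1$. All our upper bounds are proved for $(\E W_p^p)^{1/p}$ and all lower bounds for $\E W_p$, so the results hold for either loss.

\section{A general bound}\label{sec:general}
\subsection{Packing radii and soft partitions.}
A set is \emph{$t$-separated} if its distinct points are at distance greater than $t$. Let $P(t)$ be the largest size of a $t$-separated subset of $K$. Then
\[
P(t)>k\iff t<\delta_k .
\]
Also $\delta_1=\operatorname{diam}K$ and $0<\delta_k\downarrow0$. For another set $A$ we write $P_A(t)$ and $\delta_k(A)$.

A set with packing number $k$ at scale $t$ can be cut into $k$ cells of diameter $2t$, but in general not of diameter $t$. Arguments based on partitions lose this factor. The next lemma avoids the loss.

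\begin{lemma}\label{lem:soft}
Let $\mu$ be a probability measure with finite support $S$, and suppose $P_S(t)\le k$. There is a Markov kernel $Q$ on $S$ such that $\mu Q=\mu$, $Q(x,y)=0$ whenever $\|x-y\|>t$, and
\[
\sum_{x,y\in S}\frac{\mu(x)Q(x,y)^2}{\mu(y)}\le k .
\]
\end{lemma}

The kernel that resamples a point within its cell of a $k$-cell partition gives exactly $k$ in this sum. Thus $Q$ reduces variance as well as such a partition does, while moving points by at most $t$.

\subsection{Fractional coverings and convexity.}
The \emph{fractional covering number} $N^*(t)$ is the supremum of $\nu(K)$ over finitely supported nonnegative measures $\nu$ on $K$ with $\nu(\mathbb B_y^t)\le1$ for all $y\in\X$. This is the linear programming relaxation of the covering number; see \cite{AS}. Set
\[
r_k=\inf\{t>0:N^*(t)\le k\}.
\]
If $N(t)$ is the covering number with centers in $\X$, then $P(2t)\le N^*(t)\le N(t)\le P(t)$. Hence
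\begin{equation}\label{eq:compare}
\delta_k/2\le r_k\le\delta_k .
\end{equation}

For a convex set, both numbers grow at least as fast as in any finite dimensional section.

\begin{lemma}\label{lem:growth}
Suppose that $K$ is convex and contains the centered ball of radius $b$ of a $D$-dimensional subspace. Let $\Phi$ be $P$ or $N^*$. For all $t>0$ and $\Lambda\ge1$,
\[
\Phi(t/\Lambda)\ge\Lambda^D\big(1+\sqrt{2Dt/b}\big)^{-2D}\,\Phi(t).
\]
\end{lemma}

\subsection{A general upper bound with leading constant one.}
\begin{theorem}\label{thm:general}
Let $\theta=\min\{1/2,\,p/(2s)\}$. For every $K$ and all integers $n,k,m\ge1$,
\[
\Big(1-\frac n{k+1}\Big)_+^{1/p}\delta_k\ \le\ R_n\ \le\ \Big(1+\frac3m\Big)\delta_k+C\Big(\frac mn\Big)^{\theta/p}\Big(\sum_{i\le k}i^{\theta-1}\delta_i^p\Big)^{1/p}.
\]
\end{theorem}

We first smooth $\hat\mu$ by the kernel of Lemma \ref{lem:soft}, which costs the first term. The smoothed measure is then transported to $\mu$ by the hierarchical and telescoping scheme of \cite{DSS,FG,WB,Lei}. The constants lost in that scheme affect only the second term, which is of lower order in infinite dimension when $k$ is a small multiple of $n$.

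\subsection{The order of the risk at every sample size.}
Let $v=\inf_{k\ge1}\sqrt k\,\delta_k$. For convex $K$, this is comparable to the geometric mean of the two largest widths of $K$; see \eqref{eq:v}.

\begin{theorem}\label{thm:order}
The following hold for all $n\ge1$, with constants depending only on $(p,q)$.
\begin{enumerate}
\item[(a)] If $q<2p$, then for every $K$,
\[
R_n\asymp\Big(\frac1n\sum_{k\le n}\delta_k^s\Big)^{1/s}.
\]
\item[(b)] If $q\ge2p$, then for every convex $K$,
\[
R_n\asymp\delta_n+\Big(\delta_1+\one(p=1)\,v\sqrt{L_n}\Big)\bigg(\frac{L_n^{\one(q=2p)}}{n}\bigg)^{1/(2p)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Without convexity, the order of the sequence $(\delta_k)$ does not determine that of $R_n$. Take $p=2$, $q=\infty$ and $K=\bigcup_i[-1,1]\,i^{-1/4}e_i\subset\ell_2$. Then $\delta_k\asymp k^{-1/4}$, as for the unit ball of $\R^4$, for which (b) gives $R_n\asymp n^{-1/4}$. Put mass $1/(2iH)$ at $i^{-1/4}e_i$ for $i\le\sqrt n$, where $H=\sum_{i\le\sqrt n}1/i$, and the remaining mass at $0$. Lemma \ref{lem:atoms} gives $R_n\gtrsim(L_n/n)^{1/4}$.
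\end{remark}

\section{Euclidean spaces: logarithms and constants}\label{sec:euclid}
In this section $\X=\R^d$ with an arbitrary norm, and $\rho(x)=\|x\|$.

\begin{corollary}\label{cor:euclid}
With constants independent of $d$, $n$ and the norm,
\[
R_n\asymp n^{-1/\max(d,2p,s)}L_n^{\zeta/p},\qquad
\zeta=\begin{cases}
1&\text{if }p=1,\ d=q=2,\\
1/2&\text{if }p=1,\ d=2<q,\\
1/2&\text{if }d\le q=2p\text{ and }(p,d)\ne(1,2),\\
p/d&\text{if }d=s>2p,\\
0&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\begin{remark}
In \cite[Theorem 3.1]{Lei} the exponent $\zeta$ is $2$ when $d=q=2p$, and $1$ in the other boundary cases. Each of these values is lowered here. The case $p=1$, $d=2$, $q=\infty$ is the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}, extended to general measures by Talagrand \cite{Tal}. We use it as an input. The Cauchy--Schwarz step that yields a square root at $q=2p$ appears in Tran's work on sliced distances \cite{Tran}.
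\end{remark}

Let $\Delta(K)$ be the largest density of a packing of $\R^d$ by translates of $K$. Write $\Delta_d$ when $K$ is the Euclidean ball.

\begin{corollary}\label{cor:highdim}
For $d\ge d_0(p,q)$, the lower and upper limits of $n^{1/d}R_n$ as $n\to\infty$ are both of the form
\[
2\Delta(K)^{1/d}\big(1+O(d^{-1}\log d)\big),
\]
uniformly in the norm.
\end{corollary}

As $d\to\infty$, this constant tends to $2$ for the maximum norm. For the Euclidean norm, the classical bounds of Minkowski and of \cite{KL} give
\begin{equation}\label{eq:KL}
1\le2\Delta_d^{1/d}\le2^{0.401+o(1)}.
\end{equation}
For comparison, the upper bounds of \cite{Fournier}, which are valid for all $n$, have limiting constants $4$ and $8$ in our normalization with $q=\infty$. The asymptotic lower bound given there tends to $1$.

\section{Functional spaces}\label{sec:function}
\begin{theorem}\label{thm:exact}
Let $1\le p<q\le\infty$.
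\begin{enumerate}
\item[(a)] If $\delta_{2k}\sim\delta_k$, then $R_n\sim\delta_n$.
\item[(b)] If $r_{2k}\sim r_k$, then $R_n^*\sim r_n$.
\item[(c)] Both hypotheses hold whenever $K$ is convex and spans an infinite dimensional space. In that case $\limsup R_n/R_n^*\le2$, and $\limsup R_n/R_n^*\le\sqrt2$ if $\X$ is a Hilbert space.
\end{enumerate}
\end{theorem}

The two radii differ because $\hat\mu$ is carried by the sample, whereas a general estimator may move each observation to the center of a cluster. The estimator in (b) does so with a random codebook, as in Shannon's source coding theorem.

The factor $2$ is attained. Let $\X=C[0,1]$, and let $K$ consist of the $1$-Lipschitz functions vanishing at $0$. The $2^M$ functions in $K$ with slope $\pm1$ on each interval $[(i-1)/M,i/M]$ are at mutual distance at least $2/M$ and form a $1/M$-net \cite{KT}. By \eqref{eq:compare} and Theorem \ref{thm:exact},
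\[
R_n\sim\frac2{\log_2n},\qquad R_n^*\sim\frac1{\log_2n}.
\]

\subsection{Ellipsoids.}
Now let $\X=\ell_2$ and $\rho(x)^2=\sum_i(x_i/\tau_i)^2$, where $0<\tau_i\downarrow0$.

\begin{theorem}\label{thm:ellipsoid}
For every such sequence,
\[
R_n^*\sim g_n:=\sup_{D\ge1}(\tau_1\cdots\tau_D/n)^{1/D}.
\]
\end{theorem}

The geometric step, $r_n\sim g_n$, is close to known results on the entropy of ellipsoids \cite{Allard,DPP,LP}. We include a short proof by a block covering in the manner of \cite{DPP}.

\subsection{Polynomial and exponential decay.}
\begin{corollary}\label{cor:decay}
(a) If $\tau_i=i^{-b}$ with $b>0$, then $R_n^*\sim(b/\log n)^b$, and
\[
(1-o(1))(b/\log n)^b\le R_n\le(\sqrt2+o(1))(b/\log n)^b .
\]
(b) If $\tau_i=\gamma^{-(i-1)}$ with $\gamma>1$, and $D_n=\lceil\sqrt{2\log n/\log\gamma}\,\rceil$, then
\[
R_n^*\sim\sqrt\gamma\,e^{-\sqrt{2\log\gamma\log n}},\qquad
R_n\sim2\Delta_{D_n}^{1/D_n}\sqrt\gamma\,e^{-\sqrt{2\log\gamma\log n}} .
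\]
\end{corollary}

This sharpens \cite[Theorems 4.1 and 4.2]{Lei}, where the constants are unspecified. By (b), the empirical measure is asymptotically minimax under exponential decay if and only if $\Delta_d^{1/d}\to1/2$, that is, if and only if Minkowski's packing bound has the right exponent. By \eqref{eq:KL} it loses at most a factor $1.33$. In (a), Theorem \ref{thm:exact} identifies $R_n$ with the packing radius, but we do not evaluate that radius beyond the stated bounds.

\appendix
\section{Background on transport bounds}
Let $B_0=K$ and $B_j=2^jK\setminus2^{j-1}K$ for $j\ge1$. For $\mu\in\mathcal P_q$, the masses $w_j=\mu(B_j)$ satisfy
\begin{equation}\label{eq:w}
\sum_j2^{jq}w_j\lesssim1\qquad(\text{if $q=\infty$, then $w_j=0$ for $j\ge1$}).
\end{equation}

In upper bounds for $\hat\mu$ we may assume that $\mu$ is finitely supported. Indeed, send $\{\rho>M\}$ to $0$ and cut $MK$ into finitely many cells of small diameter. Send each cell of positive mass to one of its points at which $\rho$ is at most its conditional mean. The image of $\mu$ stays in $\mathcal P_q$ and the displacement is arbitrarily small in $L^p(\mu)$. The quantity $(\E W_p^p(\hat\mu,\mu))^{1/p}$ changes by at most twice this displacement.

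The next two lemmas are versions of the standard construction \cite{BLG,DSS,FG,Lei,WB}.

\begin{lemma}\label{lem:tree}
Let $A$ be totally bounded and $t_l=2^{-l}t_0$. There are nested Borel partitions $\A_0,\dots,\A_L$ of $A$ such that the cells of $\A_l$ are indexed by a $t_l$-separated subset of $A$, and each lies within $2t_l$ of its index. Any two finite measures $\mu,\nu$ on $A$ can be coupled, except for the excess $|\mu(F)-\nu(F)|$ in each $F\in\A_0$, at cost
\[
\lesssim t_L^p\mu(A)+\sum_{l=1}^Lt_l^p\sum_{F\in\A_l}|\mu(F)-\nu(F)|.
\]
\end{lemma}
\begin{proof}
Take maximal $t_l$-separated sets $T_l$. Send each point of $A$ to a nearest point of $T_L$, and each point of $T_l$ to a nearest point of $T_{l-1}$. The fibers of the compositions are the cells. Match as much mass as possible inside the cells of $\A_L$, then inside those of $\A_{L-1}$, and so on. The mass matched at level $l-1$ is at most $\sum_{F\in\A_l}|\mu(F)-\nu(F)|$, and it moves by at most $8t_l$.
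\end{proof}

\begin{lemma}\label{lem:multi}
Let $A\ni0$ be totally bounded and $t_l=2^{-l}\operatorname{diam}A$. Let $\mu=\sum_j\mu_j$ be a probability measure, where $\mu_j$ is carried by $2^jA$ and has mass $w_j$ satisfying \eqref{eq:w}. Let $\nu=\sum_j\nu_j$ be a random probability measure, where $\nu_j$ is the average of $n$ i.i.d.\ random measures of mass at most one and mean $\mu_j$. Suppose that $\E\|\nu_j-\mu_j\|_1\le\sqrt{kw_j/n}$ for all $j$, where $\|\cdot\|_1$ is the total variation norm. (The value $k=\infty$ imposes no condition.) Then
\begin{align}
\E W_p^p(\nu,\mu)&\lesssim\sum_{j,l\ge0}2^{jp}t_l^p\Big[w_j\wedge\sqrt{w_j(P_A(t_l)\wedge k)/n}\Big]\label{eq:multi1}\\
&\lesssim n^{-\theta}\sum_{i\le k}i^{\theta-1}\delta_i(A)^p .\label{eq:multi2}
\end{align}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:tree} in each $2^jA$, where $\A_0$ has one cell. Couple the leftover masses arbitrarily, using $\|x-y\|^p\lesssim\|x\|^p+\|y\|^p$. This gives the terms $l=0$. Since $\operatorname{Var}\nu_j(F)\le\mu_j(F)/n$, Cauchy--Schwarz and the hypothesis bound $\E\sum_F|\nu_j(F)-\mu_j(F)|$ at level $l$ by twice the bracket. Letting $L\to\infty$ proves \eqref{eq:multi1}.

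For $\vartheta\in[0,1/2]$ we have
\begin{equation}\label{eq:interp}
w\wedge\sqrt{wu}\le w^{1-\vartheta}u^\vartheta .
\end{equation}
Take $\vartheta=\theta$. As $\theta<p/s=1-p/q$, we have $\sum_j2^{jp}w_j^{1-\theta}\lesssim1$. Finally, for $a\ge1$ and $0<\vartheta\le1$,
\begin{equation}\label{eq:count}
\sum_lt_l^a(P_A(t_l)\wedge k)^\vartheta\le\sum_{i\le k}i^{\vartheta-1}\sum_{l:\,P_A(t_l)\ge i}t_l^a\le4\sum_{i\le k}i^{\vartheta-1}\delta_i(A)^a,
\end{equation}
because $P_A(t_l)\ge i$ implies $t_l\le\delta_{(i-1)\vee1}(A)$.
\end{proof}

\begin{lemma}\label{lem:atoms}
Suppose that $\mu\in\mathcal P_q$ has atoms $x_1,\dots,x_N$ of masses $\pi_i\in[1/(2n),1/2]$, and that $x_i$ is at distance at least $t_i$ from the rest of the support. Then $R_n^p\gtrsim\sum_it_i^p\sqrt{\pi_i/n}$.
\end{lemma}
\begin{proof}
Let $\xi_i=\pi_i-\hat\mu(x_i)$. Then $W_p^p\ge S:=\sum_it_i^p(\xi_i)_+$. We have $\E\xi_i=0$, $\E\xi_i^2\asymp\pi_i/n$ and $\E\xi_i^4\lesssim(\pi_i/n)^2$. Hence $\E(\xi_i)_+\asymp\|\xi_i\|_2\asymp\sqrt{\pi_i/n}$, and $\|S\|_2\lesssim\E S$. The Paley--Zygmund inequality gives $\E S^{1/p}\gtrsim(\E S)^{1/p}$.
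\end{proof}

Apply this to $n+1$ equal atoms, to two equal atoms, and to an atom of mass $1/(2n)$ in $n^{1/q}K$ with the rest at $0$. For every $K$ we obtain
\begin{equation}\label{eq:basic}
R_n\gtrsim\delta_n+\delta_1n^{-1/(2p)}+\delta_1n^{-1/s}.
\end{equation}

\section{Proofs for the general bound}\label{app:general}
\begin{proof}[Proof of Lemma \ref{lem:soft}]
Let $G=\{(x,y)\in S^2:\|x-y\|\le t\}$. Minimize
\[
J=\sum_{(x,y)\in G}\kappa(x,y)^2\mu(x)\mu(y)
\]
over symmetric $\kappa\ge0$ vanishing off $G$ with $\sum_y\kappa(x,y)\mu(y)=1$ for every $x$. The diagonal choice $\kappa(x,x)=1/\mu(x)$ is feasible. The constraints are linear, so Lagrange multipliers exist, and the minimizer has the form $\kappa(x,y)=(a(x)+a(y))_+$ on $G$. With $\bar a=\sum_xa(x)_+\mu(x)$,
\[
J=\sum_G\kappa(x,y)(a(x)+a(y))\mu(x)\mu(y)=2\sum_xa(x)\mu(x)\le2\bar a .
\]
The graph $G$ contains all loops and has no independent set of size $k+1$. The Motzkin--Straus theorem \cite{MS} states that then $\sum_Gw(x)w(y)\ge(\sum_xw(x))^2/k$ for all $w\ge0$. Since $\kappa(x,y)^2\ge4a(x)_+a(y)_+$ on $G$, we get $J\ge4\bar a^2/k\ge J^2/k$. Thus $J\le k$. Take $Q(x,y)=\kappa(x,y)\mu(y)$.
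\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:growth}]
Fix $t$, and let $\varphi(A)$ be the value of $\Phi(t)$ with $A$ in place of $K$. It is a supremum of masses of finitely supported admissible measures on $A$. (For $P$, these are the counting measures of $t$-separated sets.) Admissibility is preserved by translation, by restriction, and by adding measures whose supports are more than $2t$ apart.

An Auerbach basis of the subspace and the Hahn--Banach theorem give linear maps $\pi:\X\to\R^D$ and $\iota$, from $\R^D$ into the subspace, with
\[
\pi\iota=\mathrm{id},\qquad|\pi x|_\infty\le\|x\|,\qquad\|\iota z\|\le D|z|_\infty .
\]
For $h>0$ put $S(z)=\pi^{-1}(z+(0,h)^D)$ and $F_A(z)=\varphi(A\cap S(z))$. This function is lower semicontinuous, and
\begin{equation}\label{eq:slab}
h^D\varphi(A)\le\int F_A\le(h+2t)^D\varphi(A).
\end{equation}
For the first inequality, integrate $\nu(S(z))\le F_A(z)$ for an admissible $\nu$. For the second, the slabs over any translate of the lattice $(h+2t)\mathbb Z^D$ are more than $2t$ apart pointwise. So the sum of $F_A$ over that translate is at most $\varphi(A)$, and we integrate over a fundamental cell.

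Write $\Lambda=\lambda(1+Dh/b)$ and suppose $\lambda\ge1$. If $x\in K\cap S(z)$, let $y=(\lambda-1)(x+\iota(z-\pi x))$. Then $S(z)+y=S(\lambda z)$, and $K+y\subset\Lambda K$ by convexity. Hence $F_{\Lambda K}(\lambda z)\ge F_K(z)$ for all $z$. By \eqref{eq:slab},
\[
\Phi(t/\Lambda)=\varphi(\Lambda K)\ge\Big(\frac{\lambda}{1+2t/h}\Big)^D\Phi(t).
\]
For $\lambda<1$ the same inequality follows from monotonicity. Choose $h=\sqrt{2tb/D}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For the lower bound take $t<\delta_k$, and let $\mu$ be uniform on a $t$-separated set of $k+1$ points. At least $k+1-n$ atoms are not sampled, and their mass must move by more than $t$.

For the upper bound let $\mu$ be finitely supported. For $x\in B_j$ define
\begin{equation}\label{eq:u}
u(x)=\min\{2^ji/m:\ 1\le i\le m,\ 2^ji/m\ge\rho(x)\}.
\end{equation}
Then $u\le\rho+(1+2\rho)/m$, so $\|u(X)\|_p\le1+3/m$. The level sets of $u$ divide each $B_j$ into at most $m$ shells. The shell with value $u$ lies in $uK$, so Lemma \ref{lem:soft} applies to the conditional law on it with $t=u\delta_k$. Combine the resulting kernels into one kernel $Q$, and put $\nu=\hat\mu Q$. Then
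\[
(\E W_p^p(\hat\mu,\nu))^{1/p}\le(1+3/m)\delta_k .
\]
Next, $\E\nu=\mu$ and $\operatorname{Var}\nu(y)\le n^{-1}\sum_x\mu(x)Q(x,y)^2$. Summing over the shells of $B_j$,
\[
\E\sum_{y\in B_j}|\nu(y)-\mu(y)|\le\Big(w_j\sum_{y\in B_j}\frac{\operatorname{Var}\nu(y)}{\mu(y)}\Big)^{1/2}\le\sqrt{mkw_j/n}.
\]
By \eqref{eq:multi2} and the monotonicity of $\delta_i$,
\[
\E W_p^p(\nu,\mu)\lesssim n^{-\theta}\sum_{i\le mk}i^{\theta-1}\delta_i^p\lesssim(m/n)^\theta\sum_{i\le k}i^{\theta-1}\delta_i^p .
\]
The triangle inequality finishes the proof.
\end{proof}

\section{Proofs for the two-sided bounds}
By scaling we assume $\delta_1=1$ throughout this appendix.

\subsection{Proof of Theorem \ref{thm:order}(a).}
Here $s>2p$. Put $t_l=2^{-l}$ and $P_l=P(t_l)$.

\textit{Upper bound.} Let $u_l=(P_l\wedge n)/n$ and $U=\sum_lt_l^su_l$. By \eqref{eq:count}, $U\lesssim n^{-1}\sum_{k\le n}\delta_k^s$. The sequences $\alpha_j=2^{jq}w_j$ and $\beta_l=t_l^su_l/U$ have bounded sums. Apply \eqref{eq:multi1} with $k=\infty$. Since $w_j\le1$, its bracket equals $w_j\wedge\sqrt{w_ju_l}$.

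Let $\eta_0=\min(p/s,\,1/2-p/s)>0$. Use \eqref{eq:interp} with $\vartheta=p/s+\eta$, where $\eta=\pm\eta_0$. The $(j,l)$ term is at most
\[
U^{p/s}(2^{jq+ls}U)^{\eta}\alpha_j^{1-\vartheta}\beta_l^\vartheta .
\]
With the better sign, this is at most $U^{p/s}2^{-\eta_0|jq+ls+\log_2U|}(\alpha_j+\beta_l)$. The exponential factor has bounded sum in each index when the other is fixed. Hence $\E W_p^p\lesssim U^{p/s}$.

\textit{Lower bound.} Consider only levels with $t_l\ge\delta_n$, so that $P_l\le n$. Let $V=\sum t_l^sP_l$ over these levels. Grouping the $\delta_k>2\delta_n$ dyadically gives $\sum_{k\le n}\delta_k^s\lesssim n\delta_n^s+V$. By \eqref{eq:basic}, it suffices to prove $R_n\gtrsim(V/n)^{1/s}$ when $V>4$.

Call $l\ge1$ good if $P_l\ge2P_{l-1}$. Any other term of $V$ with $l\ge1$ is at most half the preceding term. So the good terms sum to at least $V/2-1\ge V/4$. Fix an integer $g$ with $2^{gs/q}\ge6$. The good levels in some residue class modulo $g$ form a set $\mathcal G$ with $V':=\sum_{l\in\mathcal G}t_l^sP_l\gtrsim V$.

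For $l\in\mathcal G$ put $\lambda_l=(nt_l^s/V')^{1/q}$, and choose a $\lambda_lt_l$-separated set of $P_l$ points in $\lambda_lK$. Delete the points at distance less than $\lambda_lt_l/3$ from $(\lambda_l/6)K$. Moving the deleted points into that set and rescaling produces a $2t_l$-separated subset of $K$. Hence at most $P_{l-1}\le P_l/2$ points are deleted. The origin and all points chosen at later levels lie in $(\lambda_l/6)K$, and $\lambda_lt_l$ decreases with $l$. Therefore each remaining point of level $l$ is at distance at least $\lambda_lt_l/3$ from $0$ and from all other remaining points.

Give each remaining point mass $1/(2n)$, and put the rest at $0$. This is possible because $P_l$ at least doubles along $\mathcal G$, so $\sum_{\mathcal G}P_l\le2n$. The $q$th moment of $\rho$ is at most $\sum_{\mathcal G}P_l\lambda_l^q/(2n)=1/2$. Lemma \ref{lem:atoms} and the identity $p+ps/q=s$ give
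\[
R_n^p\gtrsim\frac1n\sum_{l\in\mathcal G}P_l(\lambda_lt_l)^p=(V'/n)^{p/s}.\qquad\qed
\]

\subsection{Measures on a cube.}
For $p=1$ we use two known results. Every law on the unit square satisfies $\E W_1(\hat\mu,\mu)\lesssim\sqrt{L_n/n}$ \cite{Tal,BL}, and the uniform law satisfies the reverse inequality \cite{AKT}. For $p>1$ we need the following.

\begin{lemma}\label{lem:cube}
If $D=2p\ge3$ is an integer, every law on $[0,1)^D$ satisfies $\E W_p^p(\hat\mu,\mu)\lesssim n^{-1/2}$ for the Euclidean norm.
\end{lemma}
\begin{proof}
Assume that $\mu$ has finite support $S$, and put $\varepsilon=n^{-1/D}$, so that $\varepsilon^p=n^{-1/2}$. Let $\omega=(\mu+\hat\mu)/2$. It suffices to bound $\E W_p^p(\omega,\nu)$ for $\nu=\mu$ and for $\nu=\hat\mu$. In both cases $\chi=\omega-\nu=\pm(\hat\mu-\mu)/2$ satisfies $|\chi|\le\omega$.

\textit{Step 1: regularizing the potential.} By Kantorovich duality, $W_p^p(\omega,\nu)=\int\phi\,d\omega-\int\psi\,d\nu$ for some $\psi:S\to\R$, where $\phi(y)=\min_{x\in S}\{\psi(x)+|x-y|^p\}$. Define
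\[
u(z)=\min_{x\in S}\{\psi(x)+2|x-z|^p\},
\]
and let $\lambda(z)$ be the distance from $z$ to the first minimizer in a fixed ordering of $S$. Then $u$ is Lipschitz, $|\nabla u|\le2p\lambda^{p-1}$ almost everywhere, $u\le\psi$ on $S$, and $h:=u-\phi\ge\lambda^p$. Thus
\begin{equation}\label{eq:dual}
W_p^p(\omega,\nu)\le\int u\,d\chi-H,\qquad H=\int h\,d\omega .
\end{equation}
With $e=|y-z|$, testing the two minima gives
\[
u(z)\le u(y)+2(\lambda(y)+e)^p,\qquad\phi(y)\le u(z)-2\lambda(z)^p+(\lambda(z)+e)^p .
\]
Add these and use $(\lambda+e)^p\le\frac32\lambda^p+Ce^p$ to obtain
\begin{equation}\label{eq:lambda}
\lambda(z)^p\lesssim h(y)+|y-z|^p\qquad\text{for all }y,z .
\end{equation}

\textit{Step 2: dyadic decomposition.} Consider dyadic cubes $Q$ of side $\ell\in[\ell_0,1]$, where $\ell_0\in(\varepsilon/2,\varepsilon]$ is dyadic. Let $u_Q$ be the Lebesgue mean of $u$ on $Q$, let $h_Q=\inf_Qh$, and let $Q^+$ be the parent of $Q$. By \eqref{eq:lambda}, at each point of $Q^+$ either $\lambda\lesssim\ell$ or $\lambda^p\lesssim h_Q$. Since $p/3\le p-1$, the Poincar\'e inequality gives
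\[
|u_Q-u_{Q^+}|\lesssim\ell^{1-D}\int_{Q^+}\lambda^{p-1}\lesssim\ell h_Q^{1-1/p}+\ell^{-p}\int_{Q^+}(1\wedge\lambda/\ell)^{p/3}.
\]
On a cube of side $\ell_0$ we have $|u-u_Q|\lesssim\varepsilon h_Q^{1-1/p}+\varepsilon^p$. Telescoping, and applying H\"older's inequality at each level,
\begin{equation}\label{eq:split}
\int u\,d\chi\lesssim\varepsilon^p+YH^{1-1/p}+\int\sum_{\ell<1}(1\wedge\lambda/\ell)^{p/3}G_\ell\,dz .
\end{equation}
Here
\[
Y=\varepsilon+\sum_{\ell<1}\ell\Big(\sum_{Q\text{ of side }\ell}\omega(Q)\Big|\frac{\chi(Q)}{\omega(Q)}\Big|^p\Big)^{1/p},\qquad
G_\ell(z)=\ell^{-p}\sum_{\substack{Q\text{ of side }\ell\\Q^+\ni z}}|\chi(Q)|,
\]
and cubes with $\omega(Q)=0$ are omitted.

Let $\alpha=p\wedge2>1$. As $|\chi|\le\omega$ and $\omega\ge\mu/2$, Jensen's inequality bounds the expectation of the inner sum in $Y$ by
\[
\Big(\E\sum_Q\chi(Q)^2/\omega(Q)\Big)^{\alpha/2}\le(\ell^{-D}/n)^{\alpha/2}=(\varepsilon/\ell)^{p\alpha}.
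\]
Hence $\|Y\|_p\lesssim\varepsilon+\sum_\ell\ell(\varepsilon/\ell)^\alpha\lesssim\varepsilon$.

\textit{Step 3: the last term of \eqref{eq:split}.} Let $f_\ell(z)=\mu(Q)/\ell^D$ for the cube $Q\ni z$ of side $\ell$. Then $\E G_\ell(z)^2\lesssim\varepsilon^{2p}f_{2\ell}(z)$. Call $Q$ heavy if $\mu(Q)\ge\varepsilon\ell^{D-1}$. The unit cube is heavy. Let $\ell_*(z)$ be the side of the smallest heavy cube containing $z$; it does not depend on the sample.

If $2\ell<\ell_*(z)$, then $f_{2\ell}(z)\le\varepsilon/\ell$. The integral $Z$ of the sum of these $G_\ell$ therefore satisfies $\E Z\lesssim\varepsilon^p\sum_\ell(\varepsilon/\ell)^{1/2}\lesssim\varepsilon^p$.

The remaining terms sum to at most $(\lambda/\ell_*)^{p/3}G$, where $G=\sum_{2\ell\ge\ell_*}(\ell_*/\ell)^{p/3}G_\ell$. We have $\E G(z)^2\lesssim\varepsilon^{2p}f^*(z)$ with $f^*=\max_\ell f_\ell$. The dyadic maximal inequality $|\{f^*>a\}|\le1/a$ implies $\int(f^*)^{3/4}\lesssim1$. So $\E\int G^{3/2}\lesssim\varepsilon^{3p/2}$. Also, by \eqref{eq:lambda} and the definition of a heavy cube,
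\[
\int(\lambda/\ell_*)^p\lesssim1+\sum_{Q\text{ heavy}}\ell^{D-p}h_Q\lesssim1+\varepsilon^{-1}H\sum_\ell\ell^{1-p}\lesssim1+\varepsilon^{-p}H .
\]
By H\"older's inequality, these terms contribute at most $C(1+\varepsilon^{-p}H)^{1/3}(\int G^{3/2})^{2/3}$. Young's inequality now absorbs all occurrences of $H$ into the term $-H$ in \eqref{eq:dual}. This leaves
\[
W_p^p(\omega,\nu)\lesssim\varepsilon^p+Y^p+Z+\varepsilon^{-p/2}\int G^{3/2},
\]
and each term has expectation $O(\varepsilon^p)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:order}(b).}
Put $D=\lfloor2p\rfloor$, $\sigma=D+1>2p$ and $A_n=1+\one(p=1)v\sqrt{L_n}$.

\textit{Step 1: geometry of $K$.} We construct unit vectors $e_1,\dots,e_\sigma$ and numbers $1/2=a_1\ge\dots\ge a_\sigma\ge0$ with the following properties. (A vector is omitted if its $a_i$ is zero.)
\begin{enumerate}
\item[(i)] $\|\sum c_ie_i\|\asymp\max|c_i|$, and $a_ie_i\in CK$.
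\item[(ii)] For $d\le D$, every $x\in K$ is within $a_{d+1}$ of a box $\Gamma_d=\{\sum_{i\le d}c_ie_i:|c_i|\le Ca_i\}$.
\end{enumerate}
Let $E_d$ be the span of $e_1,\dots,e_d$, and let $a_{d+1}=\sup_{x\in K}\operatorname{dist}(x,E_d)$. Inductively, $\operatorname{dist}(e_j,E_{j-1})=1$ for $j\le d$. So there is a functional $f_j$ of norm one vanishing on $E_{j-1}$ with $f_j(e_j)=1$. For $z=\sum_{i\le d}c_ie_i$ we have
\[
|c_j|\le|f_j(z)|+\sum_{i>j}|c_i|,
\]
which gives the norm equivalence. If $z$ is a point of $E_d$ nearest to $x\in K$, then $|f_j(z)|\le2a_j$, so $|c_j|\lesssim a_j$. This proves (ii), and $z\in CK$ by convexity. Choose $x$ with $\|x-z\|\ge a_{d+1}/2$ and set $e_{d+1}=(x-z)/\|x-z\|$. This completes the induction.

By (i), $P(t)\gtrsim a_1a_2/t^2$. By (ii), $P(3a_2)\lesssim a_1/a_2$ if $a_2>0$, while $\delta_k\asymp1/k$ if $a_2=0$. Therefore
\begin{equation}\label{eq:v}
v\asymp\sqrt{a_1a_2}.
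\end{equation}

Let $t_0=3a_\sigma$. By (ii), $P(t)\lesssim t^{-D}$ for $t_0<t\le1$. By (i), $K$ contains a ball of radius $ca_\sigma$ in $E_\sigma$. So Lemma \ref{lem:growth} gives $n\ge P(\delta_n)\gtrsim(t/\delta_n)^\sigma P(t)$ for $\delta_n\le t\le t_0$. Together,
\begin{equation}\label{eq:P}
P(t)\wedge n\lesssim n(\delta_n/t)^\sigma+t^{-D}\one(t>t_0),\qquad0<t\le1\vee t_0 .
\end{equation}

\textit{Step 2: bounded support.} Let $T_n$ be the supremum of $\E W_p^p(\hat\mu,\mu)$ over laws on $K$. We claim that
\begin{equation}\label{eq:T}
T_n\lesssim\delta_n^p+A_nn^{-1/2}.
\end{equation}
Since $\sigma>2p$, any dyadic sequence of scales satisfies $\sum_lt_l^p[1\wedge(\delta_n/t_l)^{\sigma/2}]\lesssim\delta_n^p$. If $D<2p$, the claim thus follows from \eqref{eq:multi1} and \eqref{eq:P}.

Suppose $D=2p$. We first reduce to laws on $\Gamma_D$. If $t_0=0$, then $K\subset\Gamma_D$ already. Otherwise take the partitions of Lemma \ref{lem:tree}, starting at $t_0$ and with $t_L\le\delta_n$. Put $\mu'=\sum_{F\in\A_0}\hat\mu(F)\mu(\cdot|F)$. For a cell $F'\subset F\in\A_0$, the difference $\hat\mu(F')-\mu'(F')$ is the sample mean of the centered function $\one_{F'}-\mu(F'|F)\one_F$. Its variance is at most $\mu(F')/n$. Lemma \ref{lem:tree} and \eqref{eq:P} give $\E W_p^p(\hat\mu,\mu')\lesssim\delta_n^p$.

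Now map each cell of $\A_0$ to a point of $\Gamma_D$ within $t_0/3$ of its index. The images of distinct cells are more than $t_0/3$ apart. So points in distinct cells are at most $15$ times as far apart as their images. Mass that stays in its cell costs nothing, since $\mu'$ and $\mu$ have the same conditional laws. Hence $W_p(\mu',\mu)$ is at most $15$ times the distance between a law on $\Gamma_D$ and its empirical measure.

For $D\ge3$, Lemma \ref{lem:cube} now proves \eqref{eq:T}. For $D=2$, cover $\Gamma_2$ by a row of $k\asymp a_1/a_2$ disjoint squares of side $\asymp a_2$. (If $a_2=0$, use arbitrarily small squares.) Equalizing their masses is a one dimensional problem with expected cost $\lesssim a_2k/\sqrt n\lesssim n^{-1/2}$. If the squares receive $n_1,\dots,n_k$ samples, the expected cost within squares is
\[
\lesssim a_2\sum_i\E\sqrt{n_iL_n}/n\le a_2\sqrt{kL_n/n}\asymp v\sqrt{L_n/n}.
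\]
This proves \eqref{eq:T}.

\textit{Step 3: unbounded support.} Let $\hat w_j=\hat\mu(B_j)$. Couple the conditional laws within each $B_j$ and the leftover masses arbitrarily, as in \cite[Lemma 2.2]{Lei}. Conditioning on the counts gives
\[
\E W_p^p(\hat\mu,\mu)\lesssim\sum_j2^{jp}\,\E\big[\hat w_jT_{n\hat w_j}+|\hat w_j-w_j|\big],\qquad T_0:=0.
\]
For $k\le n$, \eqref{eq:P} implies $\delta_k\lesssim(n/k)^{1/\sigma}\delta_n+k^{-1/D}$. So $T_k\lesssim(n/k)^{p/\sigma}\delta_n^p+A_nk^{-1/2}$. By Jensen's inequality, the $j$th expectation is
\[
\lesssim\delta_n^pw_j^{1-p/\sigma}+A_n\sqrt{w_j/n}.
\]
It is also at most $3w_j$, so the layers $j>\log_2n$ contribute $O(1/n)$. For the other layers, $\sum_j2^{jp}w_j^{1-p/\sigma}\lesssim1$, because $q(1-p/\sigma)>p$. The sum $\sum_{j\le\log_2n}2^{jp}\sqrt{w_j}$ is $O(1)$ if $q>2p$. It is $O(\sqrt{L_n})$ if $q=2p$, by Cauchy--Schwarz and \eqref{eq:w}. This proves the upper bound.

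\textit{Step 4: lower bounds.} In view of \eqref{eq:basic}, we may assume that $n$ is large and treat only the logarithmic terms. If $q=2p$, let $J=\lceil(\log_2n)/(8q)\rceil$ and choose $x\in K$ with $\|x\|\ge1/4$. Put mass $2^{-jq}/J$ at $2^jx$ for $1\le j\le J$, and the rest at $0$. Lemma \ref{lem:atoms} gives $R_n^p\gtrsim\sqrt{J/n}\asymp\sqrt{L_n/n}$.

It remains to obtain the term containing $v$ when $p=1$. If $a_2L_n\le a_1$, it is dominated by the term containing $\delta_1$. Otherwise $k=\lceil a_1/a_2\rceil\le L_n+1$. In the coordinates $e_1,e_2$, the set $K$ contains a rectangle $[ca_1/2,ca_1]\times[0,ca_2]$. Place in it $k$ squares of side $\ell=ca_1/(4k)\asymp a_2$, separated by gaps $\ell$.

If $q>2$, let $\mu$ be uniform on these squares. If $q=2$, dilate them by $4^j$ for $1\le j\le J$, spread mass $16^{-j}/(Jk)$ uniformly on each square of the $j$th dilate, and put the rest at $0$. In both cases $\mu\in\mathcal P_q$. Each square $S$, of side $\ell_S$, has mass at least $n^{-1/2}$ and is at distance $\gtrsim\ell_S$ from the rest of the support.

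On each square containing a sample, choose an optimal $1$-Lipschitz potential between the conditional empirical law and the uniform law, normalized to have uniform mean zero. It is bounded by $C\ell_S$. So these potentials, extended by zero, form a $C$-Lipschitz function on the support. Test $\hat\mu-\mu$ against this function and apply the lower bound of \cite{AKT} conditionally on the counts:
\[
\E W_1(\hat\mu,\mu)\gtrsim\sum_S\ell_S\sqrt{\mu(S)L_n/n}.
\]
By \eqref{eq:v}, this has order $v\sqrt{L_n/n}$ for $q>2$, and order $v\sqrt{JL_n/n}$ for $q=2$. \qed

\section{Proofs for Euclidean and functional spaces}
\begin{proof}[Proof of Corollary \ref{cor:euclid}]
Volume comparison gives $k^{-1/d}\le\delta_k\le4k^{-1/d}$. Also $v=0$ for $d=1$, and $1\le v\le2$ for $d\ge2$. Substitute in Theorem \ref{thm:order}. The constants are uniform in $d$, because integers different from $s$ or $2p$ stay a distance from that number depending only on $(p,q)$.
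\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:highdim}]
By the definition of packing density, $\delta_k\sim2(\Delta(K)/k)^{1/d}$ as $k\to\infty$. For $d\ge2p/\theta$, the sum in Theorem \ref{thm:general} is at most $Ck^\theta\delta_k^p$ for large $k$. Taking $k=dn$ in the lower bound and $k=\lceil n/m^2\rceil$ in the upper bound gives
\[
(1-1/d)^{1/p}d^{-1/d}\le\liminf\frac{R_n}{\delta_n}\le\limsup\frac{R_n}{\delta_n}\le m^{2/d}\big(1+3/m+Cm^{-\theta/p}\big).
\]
Choose $m=\lceil d^{p/\theta}\rceil$.
\end{proof}

\begin{lemma}\label{lem:cover}
If $t>r_k$, there is a finitely supported probability measure $\xi$ on $\X$ with $\xi(\mathbb B_x^t)\ge1/k$ for all $x\in K$. Conversely, if any probability measure $\xi$ satisfies $\xi(\mathbb B_x^t)\ge1/M$ on $K$, then $N^*(t)\le M$.
\end{lemma}
\begin{proof}
Take $t'\in(r_k,t)$ and a finite $(t-t')$-net $T\subset K$. As $N^*(t')\le k$, every probability measure on $T$ gives mass at least $1/k$ to some ball of radius $t'$. These balls cut only finitely many subsets from $T$. The minimax theorem for matrix games gives $\xi$ with $\xi(\mathbb B_x^{t'})\ge1/k$ on $T$, which suffices. The converse follows from Fubini's theorem.
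\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
(a) The monotone sequence $\delta_k$ is slowly varying. So $\delta_{\lceil ck\rceil}\sim\delta_k$ for every $c>0$, and Karamata's theorem gives $\sum_{i\le k}i^{\theta-1}\delta_i^p\sim k^\theta\delta_k^p/\theta$. Use Theorem \ref{thm:general} with $k=mn$ and with $k=\lceil n/m^2\rceil$:
\[
(1-1/m)^{1/p}\le\liminf R_n/\delta_n\le\limsup R_n/\delta_n\le1+3/m+Cm^{-\theta/p}.
\]
Let $m\to\infty$.

(b) \textit{Lower bound.} Let $t<r_{m^2n}$. There is a finitely supported probability measure $\pi$ on $K$ giving mass at most $1/(m^2n)$ to each ball of radius $t$. Draw $Z_1,\dots,Z_{mn}$ independently from $\pi$, and let $\mu$ be their empirical measure. Generate the data by drawing $n$ independent uniform labels from $\{1,\dots,mn\}$.

Given these labels and the data, each $Z_i$ whose label was not drawn still has law $\pi$. For any estimator $\tilde\mu$, it therefore satisfies $\E\tilde\mu(\mathbb B_{Z_i}^t)\le1/(m^2n)$. In any coupling of $\tilde\mu$ and $\mu$, the mass moved by at most $t$ is bounded by
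\[
\frac1m+\sum_{i\text{ not drawn}}\tilde\mu(\mathbb B_{Z_i}^t),
\]
whose expectation is at most $2/m$. Since $W_p\ge W_1$, we get $R_n^*\ge(1-2/m)r_{m^2n}$. Let $n\to\infty$ and then $m\to\infty$.

\textit{Upper bound.} Fix $m$, and put $k=\lceil n/m^3\rceil$ and $t=(1+1/m)r_k$. Form a codebook from $mk$ independent draws from the measure $\xi$ of Lemma \ref{lem:cover}, together with a maximal $\delta_k$-separated subset of $K$. It has at most $(m+1)k$ points. Let $c(x)$ be a nearest codeword to $x\in K$. By \eqref{eq:compare}, $\|c(x)-x\|\le2t$ always, and $\|c(x)-x\|\le t$ with probability at least $1-e^{-m}$.

With $u$ as in \eqref{eq:u}, define $g(x)=u(x)\,c(x/u(x))$. Averaging over the codebook,
\[
\E W_p^p(g_\#\mu,\mu)\le(1+3/m)^p(1+2^pe^{-m})\,t^p .
\]
For a fixed codebook, the set $A=\{0\}\cup\{(i/m)c(x):1\le i\le m,\ x\in K\}$ is finite and lies within $2t$ of $K$. Thus $\delta_i(A)\le2r_i+4t$. The measure $g_\#(\mu|_{B_j})$ has at most $k'=m(m+1)k$ atoms, all in $2^jA$. So Lemma \ref{lem:multi} applies with $k'$. Karamata's theorem then gives, for large $n$ and uniformly in $\mu$ and the codebook,
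\[
\E W_p^p(g_\#\hat\mu,g_\#\mu)\lesssim n^{-\theta}\sum_{i\le k'}i^{\theta-1}(r_i+t)^p\lesssim m^{-\theta}r_n^p .
\]
Let $\tilde\mu$ be the average of $g_\#\hat\mu$ over the finitely many codebooks, weighted by their probabilities. By the convexity of $W_p^p$ and the triangle inequality,
\[
\limsup R_n^*/r_n\le(1+1/m)(1+3/m)(1+2^pe^{-m})^{1/p}+Cm^{-\theta/p}.
\]
Let $m\to\infty$.

(c) Fix $\Lambda>1$ and choose $D$ with $\Lambda^D\ge4$. The set $K$ contains a ball of some $D$-dimensional subspace. By Lemma \ref{lem:growth}, $\Phi(t/\Lambda)\ge2\Phi(t)$ for all small $t$, for both choices of $\Phi$. Hence $\delta_{2k}\ge\delta_k/\Lambda$ and $r_{2k}\ge r_k/\Lambda$ for large $k$. This proves both hypotheses, and the factor $2$ follows from \eqref{eq:compare}.

In Hilbert space, $N$ points in a ball of radius $t$ satisfy $\sum_{i,j}\|x_i-x_j\|^2\le2N^2t^2$. If they are $\sqrt2(1+\eta)t$-separated, then $N\le C_\eta$ for an integer $C_\eta$ depending only on $\eta>0$. It follows that $P(\sqrt2(1+\eta)t)\le C_\eta N^*(t)$, and so $\delta_{C_\eta k}\le\sqrt2(1+\eta)r_k$. Use slow variation and let $\eta\to0$.
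\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ellipsoid}]
By Theorem \ref{thm:exact} it suffices to show $r_n\sim g_n$. Let $K_D$ be the section of $K$ in the first $D$ coordinates. For $t>r_n$, integrate $\xi(\mathbb B_x^t)\ge1/n$ over $x$ uniform in $K_D$. This gives $1/n\le t^D/(\tau_1\cdots\tau_D)$. Hence $g_n\le r_n$, and in particular $g_n\to0$.

For the converse we use Rogers' theorem \cite{Rogers}: a Euclidean ball of radius $R\ge1$ in $\R^d$ can be covered by at most $Cd^3R^d$ unit balls, with $C$ absolute. Fix $\eta\in(0,1)$ and an integer $M$ with $(1+\eta)^M\ge1/\eta$. Put $t=(1+\eta)^2g_n$ and $D=\#\{i:\tau_i>t\}$, so that $D\to\infty$. Divide the coordinates into the blocks
\[
I_0=\{i:\tau_i\le t\},\qquad I_b=\{i:(1+\eta)^{b-1}<\tau_i/t\le(1+\eta)^b\}\quad(1\le b\le M),
\]
and the remaining block $I_{M+1}$. For $x\in K$, round each $\rho(x|_{I_b})$ up to a positive multiple $u_b$ of $\eta/\sqrt{M+2}$. Then $\sum_bu_b^2\le(1+\eta)^2$, and the number of possible vectors $(u_b)$ is bounded in terms of $\eta$.

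Choose such a vector uniformly at random, and then choose the nonempty blocks of a random point $y$ independently as follows.
\begin{itemize}
\item On $I_0$, take $y=0$.
\item On $I_b$ with $1\le b\le M$, take a uniform center from a Rogers covering of the ball of radius $tu_b(1+\eta)^b$ by balls of radius $tu_b$.
\item On $I_{M+1}$, take $y$ uniform in the ellipsoid with axes $(1+\eta)u_{M+1}\tau_i$.
\end{itemize}
If the chosen vector is that of $x$, the last ellipsoid contains the ball of radius $tu_{M+1}$ around $x|_{I_{M+1}}$, because $t\le\eta\tau_i$ on that block. Hence, with probability at least
\[
c_\eta(CD^3)^{-M}\prod_{i\le D}\frac t{(1+\eta)\tau_i},
\]
every block of $x-y$ has norm at most $tu_b$, and so $\|x-y\|\le(1+\eta)t$. Since $\tau_1\cdots\tau_D\le ng_n^D$, this probability is at least $c_\eta(CD^3)^{-M}(1+\eta)^D/n$. It exceeds $1/n$ for large $n$. Lemma \ref{lem:cover} gives $r_n\le(1+\eta)^3g_n$.
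\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:decay}]
(a) Here $g_n=\sup_D(D!)^{-b/D}n^{-1/D}$. The maximizing $D$ tends to infinity. By Stirling's formula, $g_n\sim\sup_D(e/D)^bn^{-1/D}\sim(b/\log n)^b$. Apply Theorems \ref{thm:exact} and \ref{thm:ellipsoid}.

(b) Constants may now depend on $\gamma$. Write $D=D_n$. Optimizing $\gamma^{-(d-1)/2}n^{-1/d}$ over $d$ gives
\[
g_n\sim(\tau_1\cdots\tau_D/n)^{1/D}\sim\sqrt\gamma\,e^{-\sqrt{2\log\gamma\log n}}\asymp\gamma^{-D}.
\]
It remains to prove $\delta_n\sim2\Delta_D^{1/D}g_n$. Averaging over translates of a densest packing by balls of diameter $t$ shows that some translate has at least $\Delta_D\prod_{i\le D}(2\tau_i/t)$ centers in $K_D$. Hence $\delta_n\ge2\Delta_D^{1/D}(\tau_1\cdots\tau_D/n)^{1/D}$.

For the upper bound put $t=(1-1/D)\delta_n$, which has order $\gamma^{-D}$ by \eqref{eq:compare}. Take a $t$-separated set of $n$ points in $K$. Let $J=\lceil3\log_\gamma D\rceil$ and $D'=D-J$. On $K$, the coordinates beyond $D+J$ have norm $O(tD^{-3})$, and the preceding $2J$ coordinates have norm $O(tD^3)$. So the projection of $K$ on the coordinates beyond $D'$ can be covered by $e^{O(\log^2D)}$ sets of diameter $t/D$. Consequently $K_{D'}$ contains $ne^{-O(\log^2D)}$ points that are $t'$-separated, where $t'=(1-1/D)t$.

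Tile $\R^{D'}$ by cubes of side $Dt$. Repeating the points of one cube with period $Dt+t'$ gives a sphere packing. So each cube contains at most
\[
\Delta_{D'}\frac{(Dt+t')^{D'}}{\operatorname{vol}(\mathbb B_0^{t'/2})}\lesssim\Delta_{D'}\frac{(Dt)^{D'}}{\operatorname{vol}(\mathbb B_0^{t/2})}
\]
of the points. Since $\tau_{D'}\gtrsim tD^3$, the cubes meeting $K_{D'}$ lie in $(1+O(D^{-3/2}))K_{D'}$. It follows that
\[
n\le e^{O(\log^2D)}\Delta_{D'}\prod_{i\le D'}(2\tau_i/t).
\]
Stacking packings in layers gives $\Delta_{d+1}\gtrsim\Delta_d/\sqrt d$, and $\tau_i\gtrsim t$ for $i\le D$. We may therefore replace $D'$ by $D$ at the cost of another factor $e^{O(\log^2D)}$. Taking $D$th roots gives $t\le(1+o(1))\,2\Delta_D^{1/D}g_n$.
\end{proof}

\end{document}
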